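# The splicing operad and the Taylor tower of framed long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of the Goodwillie–Weiss tower of framed long embeddings whose elements can be composed, and transplanted into an embedded cylinder, as if they were embeddings. We deduce that Budney's splicing operad acts on every stage of the tower, in every dimension and codimension, and that the evaluation maps respect this action.

## 1 Introduction

The satellite operations on framed long knots form Budney's splicing operad [B2]. The Taylor tower of Goodwillie and Weiss [W], [GW] approximates the space of these knots, but as far as we know, the connected sum is the only satellite operation that has been extended to it. We extend the whole operad.

**Theorem 1.1.** *Let $j,m\geq1$, let $\mathcal K$ be the space of framed long embeddings of $\mathbb R^j$ in $\mathbb R^{j+m}$, and let $\mathcal{SC}$ be its splicing operad. There is a tower of spaces $\cdots\to\mathcal T_n\to\mathcal T_{n-1}\to\cdots$ with compatible maps $\mathrm{ev}_n:\mathcal K\to\mathcal T_n$ such that:*

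1) *it is weakly equivalent, as a tower under $\mathcal K$, to the Taylor tower $(T_n\mathcal K)$;*

2) *$\mathcal{SC}$ acts on each $\mathcal T_n$, and the maps $\mathrm{ev}_n$ and $\mathcal T_n\to\mathcal T_{n-1}$ are morphisms of $\mathcal{SC}$-algebras.*

The identities in 2) hold exactly, not only up to homotopy. There is no hypothesis on the codimension, and classical knots are the case $j=1$, $m=2$.

We first define the objects in this statement.

**Notations 1.2.** Let $I=[-1,1]^j$ and let $D^m$ be the closed unit disc. Put
$$C=\mathbb R^j\times D^m,\qquad X=I\times D^m,\qquad X^\circ=\operatorname{int}(I)\times D^m,\qquad E=C\setminus X^\circ .$$
The first three sets are convex in $\mathbb R^{j+m}$. We call $\partial I\times D^m$ the *ends* of $X$, and $\operatorname{int}(I)\times\partial D^m$ its *side*. The side is contained in $X^\circ$.

For an open set $U\subseteq C$ containing $E$, let $\mathcal A(U)$ be the space of smooth maps $U\to C$ which fix $E$ pointwise and send $U\cap X^\circ$ into $X^\circ$. It has the topology of $C^\infty$ convergence on compact sets, and it is convex. Let $\mathrm{Emb}(U)\subseteq\mathcal A(U)$ be the subspace of embeddings. We write $\mathcal A=\mathcal A(C)$ and $\mathcal K=\mathrm{Emb}(C)$. Thus $\mathcal K$ is the space $\mathrm{EC}(j,D^m)$ of [B1].

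Products and mapping spaces are taken in compactly generated spaces.

**Definition 1.3.** Let $\mathcal U_n$ be the poset of open sets
$$U=(V_0\sqcup V_1\sqcup\dots\sqcup V_k)\times D^m,\qquad k\leq n,$$
where $V_0=\mathbb R^j\setminus\rho I$ for some $0<\rho<1$, and the other $V_i\subseteq\mathbb R^j$ are diffeomorphic to open balls. The $n$-th stage of the *Taylor tower* is
$$T_n\mathcal K=\operatorname*{holim}_{U\in\mathcal U_n}\mathrm{Emb}(U).$$
It receives a map from $\mathcal K$ by restriction.

We shall use only two properties of $\mathcal U_n$.

(U1) Each $U$ is a disjoint union of open sets $U_0\supseteq E,U_1,\dots,U_k$ with $k\leq n$. For $i\geq1$, $U_i$ is diffeomorphic to $\operatorname{int}(D^j)\times D^m$. There is an isotopy of self-embeddings $r_s$ of $U_0$, $s\geq0$, starting at the identity and fixing $E$, such that $r_s(U_0)$ lies in any given neighbourhood of $E$ for large $s$.

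(U2) If $A\subseteq X^\circ$ has at most $n$ points, the members of $\mathcal U_n$ containing $A$ form a nonempty, downward directed poset.

For (U1), take the flow of the vector field $\beta(y)y$ on $\mathbb R^j$, where $\beta\geq0$ is smooth and positive exactly on $\operatorname{int}(I)$. For (U2), take $\rho$ close to $1$ and small balls around the projections of the points of $A$. Both properties still hold if $I$ is replaced by the round ball and arbitrary collars are allowed for $V_0$, as in [W]. Our proof applies unchanged with those conventions.

**Definition 1.4** ([B2])**.** A *puck* is a smooth embedding $L:X\to X$ with $L(X^\circ)\subseteq X^\circ$. A *splicing diagram* consists of a knot $L_0\in\mathcal K$, pucks $L_1,\dots,L_k$, and a total order on $\{0,\dots,k\}$ with least element $0$. Whenever $l$ precedes $i$, it must satisfy
$$\overline{L_l(X)\setminus L_i(X)}\ \cap\ L_i\big(\operatorname{int}(I)\times\partial D^m\big)=\emptyset. \tag{$*$}$$
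Two diagrams with the same maps are identified if their orders differ only on pairs $\{l,i\}$ with $L_l(X^\circ)\cap L_i(X^\circ)=\emptyset$. The quotient space is $\mathcal{SC}(k)$.

The condition $L(X^\circ)\subseteq X^\circ$ is left implicit in [B2]. It keeps the side of a puck away from $E$, which is needed for splicing to produce long knots.

In formulas we always number the pucks in their given order. We take the following facts from Section 3 of [B2].

• For a puck $L$ and $f\in\mathcal K$, let $L.f$ be $LfL^{-1}$ on $L(X^\circ)$ and the identity elsewhere. This map is in general discontinuous along the side of the puck. Nevertheless, for a splicing diagram,
$$L(f_1,\dots,f_k)=(L_k.f_k)\circ\dots\circ(L_1.f_1)\circ L_0$$
belongs to $\mathcal K$.

• The spaces $\mathcal{SC}(k)$ form an operad, and this formula is an action on $\mathcal K$. To compose $J=(J_0,\dots,J_k)$ with diagrams $L_a=(L_{a,0},L_{a,1},\dots)$, $1\leq a\leq k$, put $g_a=J_a.L_{a,0}$. The composite has knot $g_k\cdots g_1J_0$ and pucks $g_k\cdots g_{a+1}J_aL_{a,b}$, in lexicographic order.

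• This action extends the action of the little $(j+1)$-cubes operad of [B1].

The closest earlier results on the tower are these.

• For $j=1$, Budney, Conant, Koytcheff and Sinha [BCKS] made the evaluation map a morphism of algebras over the little intervals operad.

• Also for $j=1$, Koytcheff and Zhang [KZ] constructed an action of an $E_2$-operad of cacti on each stage, and proved a space-level compatibility with the little $2$-cubes action on knots.

• In all dimensions, the stages have operadic deloopings [DTW]. They can also be composed and glued up to coherent homotopy [BW], [KK].

Describing the tower by smooth maps that depend on finite configurations goes back to Goodwillie, Klein and Weiss [GKW], and for the first stage to Gromov's flexible sheaves [G]. Comparing models by descent is the point of view of [BW]. In our model the points carry weights, and the maps are defined on the whole of $C$. This is what allows Budney's formula to be applied to them.

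## 2 Sketch of the proof

**Definition 2.1.** Let $Y$ be the quotient of $X\times[0,1]$ in which all pairs $(x,t)$ with $t=0$ or $x\in E$ are identified to a base point. A *weighted configuration* is an element of
$$P=P_n=Y^n/\mathfrak S_n .$$
We write it as a formal sum $\mu=\sum[x_i,t_i]$, and omit the terms equal to the base point. Terms at the same position are not merged. The *active set* of $\mu$ is
$$A(\mu)=\{x\in X^\circ:\ [x,1]\text{ is a term of }\mu\}.$$

The space $P_n$ is a finite CW complex, and it contains $P_{n-1}$. For an open set $U\supseteq E$, put
$$P_U=\{\mu\in P: A(\mu)\subseteq U\}.$$
This set is open. Indeed, $C\setminus U$ is a compact subset of $X^\circ$, so the complement of $P_U$ is the image of a compact subset of $(X\times[0,1])^n$.

**Definition 2.2.** A map $a\in\mathcal A(U)$ is *regular* at a finite set $A\subseteq U\cap X^\circ$ if it is injective on $A$ and its differential is invertible at each point of $A$. We define
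$$\mathcal T_n=\{f:P_n\to\mathcal A\ \text{ continuous}:\ f(\mu)\text{ is regular at }A(\mu)\text{ for all }\mu\}.$$
The map $\mathcal T_n\to\mathcal T_{n-1}$ is restriction, and $\mathrm{ev}_n$ sends a knot to the corresponding constant map.

To compare $\mathcal T_n$ with $T_n\mathcal K$, we localise this definition in two ways.

**Notations 2.3.** For an open set $W\subseteq P$, let $G(W)$ be the space of continuous maps $f:W\to\mathcal A$ such that each $f(\mu)$ is regular at $A(\mu)$. For $U\in\mathcal U_n$, let $\Gamma(U)$ be the space of continuous maps $P_U\to\mathcal A(U)$ with the same property.

The comparison takes three steps.

**Proposition 2.4.** *The map $\mathcal T_n=G(P)\to\operatorname{holim}_{U\in\mathcal U_n}G(P_U)$ is a weak equivalence.*

**Proposition 2.5.** *For $U\in\mathcal U_n$, the map $G(P_U)\to\Gamma(U)$ which restricts the values to $U$ is a homotopy equivalence.*

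**Proposition 2.6.** *For $U\in\mathcal U_n$, the inclusion $\mathrm{Emb}(U)\to\Gamma(U)$ as constant maps is a weak equivalence.*

We now turn to the action. Since the individual factors of Budney's formula are discontinuous, we set up the algebra without any topology.

**Definition 2.7.** Let $\mathcal A^\flat$ be the set of all maps $C\to C$, continuous or not, which fix $E$ pointwise and send $X^\circ$ into $X^\circ$. Such a map acts on $P$ by
$$a_*\sum[x_i,t_i]=\sum[a(x_i),t_i].$$
Let $\mathcal F$ be the set of all maps $P\to\mathcal A^\flat$, with the product
$$(g\cdot f)(\mu)=g\big(f(\mu)_*\mu\big)\circ f(\mu).$$
We identify $\mathcal A^\flat$ with the constant elements of $\mathcal F$.

Let $K:X^\circ\to X^\circ$ be an injection. For $a\in\mathcal A^\flat$, let $K.a$ be $KaK^{-1}$ on $K(X^\circ)$ and the identity elsewhere. For $\mu=\sum[x_i,t_i]$ and $f\in\mathcal F$, put
$$K^*\mu=\sum_{x_i\in K(X^\circ)}[K^{-1}(x_i),t_i],\qquad (K.f)(\mu)=K.\big(f(K^*\mu)\big).$$

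Thus $K.f$ sees only the points lying in $K(X^\circ)$, and acts only there.

**Proposition 2.8.** *The set $\mathcal F$ is a monoid. For $f,f'\in\mathcal F$ and injections $K,K'$ as above, we have:*

1) *$K.(f'\cdot f)=(K.f')\cdot(K.f)$;*

2) *$K'.(K.f)=(K'K).f$;*

3) *$g\cdot(K.f)=((gK).f)\cdot g$ for every injective $g\in\mathcal A^\flat$;*

4) *$K.f$ and $K'.f'$ commute if $K$ and $K'$ have disjoint images.*

**Definition 2.9.** For a splicing diagram $L$ with $k$ pucks and $f_1,\dots,f_k\in\mathcal T_n$, put
$$L(f_1,\dots,f_k)=(L_k.f_k)\cdot\ \dots\ \cdot(L_1.f_1)\cdot L_0\ \in\ \mathcal F .$$

**Proposition 2.10.** *This element depends only on the class of $L$ in $\mathcal{SC}(k)$, and it belongs to $\mathcal T_n$. The resulting map $\mathcal{SC}(k)\times\mathcal T_n^{\,k}\to\mathcal T_n$ is continuous.*

**Proposition 2.11.** *These maps satisfy the axioms of an operad action.*

*Conclusion.* Propositions 2.4, 2.5 and 2.6 give weak equivalences
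$$\mathcal T_n\longrightarrow\operatorname*{holim}_{\mathcal U_n}G(P_U)\longrightarrow\operatorname*{holim}_{\mathcal U_n}\Gamma(U)\longleftarrow\operatorname*{holim}_{\mathcal U_n}\mathrm{Emb}(U)=T_n\mathcal K .$$
They commute with restriction along $P_{n-1}\subseteq P_n$ and $\mathcal U_{n-1}\subseteq\mathcal U_n$. The two maps from $\mathcal K$ to the third space coincide, since both send a knot $g$ to the system of constant maps with values $g|_U$. This proves part 1) of Theorem 1.1.

Propositions 2.10 and 2.11 give the action. On constant maps, Definition 2.9 is Budney's formula, so $\mathrm{ev}_n$ is a morphism of algebras. The operations $a_*$ and $K^*$ preserve $P_{n-1}$, so $\mathcal T_n\to\mathcal T_{n-1}$ is one too. This proves part 2).

We record four consequences.

• The operad acts on $\operatorname{holim}_n\mathcal T_n\simeq T_\infty\mathcal K$, pointwise on paths, and the map from $\mathcal K$ respects the action.

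• Every $\mathrm{ev}_n$ is a morphism of algebras over the little $(j+1)$-cubes operad. Taking all the $L_i$ to be identities shows that it is also a homomorphism of topological monoids.

• With coefficients in any commutative ring, the kernel of $H_*(\mathcal K)\to H_*(T_n\mathcal K)$ is an ideal for splicing. That is, if one of $x_1,\dots,x_k$ lies in it, so does the image of $c\times x_1\times\dots\times x_k$ for every $c\in H_*(\mathcal{SC}(k))$.

• Budney [B2] proved that the space of classical long knots is homotopy equivalent, through the action map, to the free algebra on the torus and hyperbolic knots over a suboperad of $\mathcal{SC}$. Under this equivalence, $\mathrm{ev}_n$ is the free extension of its restriction to torus and hyperbolic knots.

## 3 Proofs of the propositions

### 3.1 Two general arguments with neighbourhoods

Fix an open set $U\supseteq E$. The first argument turns regularity at finitely many points into an embedding.

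**Lemma 3.1.** *If $a\in\mathcal A(U)$ is regular at $A$, there is a neighbourhood $N$ of $A\cup E$ which is embedded by every element of $\mathcal A(U)$ close enough to $a$.*

*Proof.* Let $K=A\cup(E\cap X)$. The map $a$ is injective on this compact set, because $a(A)\subseteq X^\circ$. Its differential is invertible on $K$, being the identity on $E$.

Suppose that $a_\nu\to a$, and that $x_\nu\neq x'_\nu$ are points of $X$ approaching $K$ with $a_\nu(x_\nu)=a_\nu(x'_\nu)$. After extraction, both sequences converge, necessarily to the same point $x\in K$. Since $C$ is convex, the segment between $x_\nu$ and $x'_\nu$ lies in $U$ for large $\nu$. Dividing the equation by $|x_\nu-x'_\nu|$ and passing to a limit gives a unit vector in the kernel of $da_x$, a contradiction.

So all maps near $a$ are injective immersions on a fixed compact neighbourhood $N'$ of $K$ in $X$. They fix $E$ and preserve $X^\circ$, so they embed $N=N'\cup E$. ∎

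The second argument provides cutoff functions that follow the active set.

**Lemma 3.2.** *There are smooth functions $\lambda_\mu:C\to[0,1]$, depending continuously on $\mu\in P_U$ in the $C^\infty$ topology, such that $\lambda_\mu=1$ near $A(\mu)\cup E$. Locally in $\mu$, their supports lie in a fixed closed subset of $C$ contained in $U$.*

*Proof.* Given $\mu_0\in P_U$, choose a smooth function $C\to[0,1]$ with support in $U$ which equals $1$ on an open set $O\supseteq A(\mu_0)\cup E$. It is suitable for all $\mu$ in the neighbourhood $P_O$ of $\mu_0$. Combine these functions by a locally finite partition of unity on the metrizable space $P_U$. ∎

For $\mu=\sum[x_i,t_i]\in P_U$ and $\theta\in[0,1]$, put
$$\mu^\theta=\sum\big[x_i,\ t_i\,(1-\theta+\theta\lambda_\mu(x_i))\big].$$
Then $\mu^0=\mu$ and $A(\mu^\theta)=A(\mu)$. Locally in $\mu$, all the terms of $\mu^1$ lie over a fixed compact subset of $U$. So if $r:U\to U$ is continuous and fixes $E$, the configuration $r_*\mu^1$ is defined, and it depends continuously on $r$ and $\mu$.

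### 3.2 The descent result

*Proof of Proposition 2.4.*

We first check that $G$ is a sheaf of spaces on $P$, in the homotopical sense. Let $(W_\alpha)$ be an open cover of an open set $W$. Let $Z$ be the homotopy colimit of the finite intersections of the $W_\alpha$, with projection $\pi:Z\to W$. The Bousfield–Kan homotopy limit of $G$ over these intersections is the space of continuous maps $F:Z\to\mathcal A$ such that $F(z)$ is regular at $A(\pi z)$ for all $z$.

Since $W$ is paracompact, $\pi$ has a section, onto which $Z$ deforms fibrewise over $W$ ([S], Proposition 4.1 and its proof). Precomposition with a map over $W$ preserves the regularity condition. So $G(W)$ maps to this homotopy limit by a homotopy equivalence, as required.

We now use the following theorem: on a metrizable space of finite covering dimension, a morphism of sheaves of spaces which is an equivalence on all stalks is an equivalence ([L1], Corollary 7.2.1.12 and Theorem 7.2.3.6; [L2], Lemma A.3.9). It applies to $P$.

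Let $H$ be the homotopy colimit, in sheaves on $P$, of the sheaves represented by the $P_U$ for $U\in\mathcal U_n$. Its stalk at $\mu$ is the nerve of the poset
$$\{U\in\mathcal U_n: A(\mu)\subseteq U\}.$$
This nerve is contractible by (U2). Hence $H$ is equivalent to the terminal sheaf. Taking the space of morphisms into $G$ gives $G(P)\simeq\operatorname{holim}G(P_U)$. ∎

### 3.3 The extension of maps

*Proof of Proposition 2.5.*

For $f\in\Gamma(U)$, put
$$e(f)(\mu)=\lambda_\mu\, f(\mu)+(1-\lambda_\mu)\,\mathrm{id},$$
extended by the identity outside $U$. This map is smooth and fixes $E$. It sends $X^\circ$ into $X^\circ$ by convexity, and it agrees with $f(\mu)$ near $A(\mu)$. So $e$ is a continuous map from $\Gamma(U)$ to $G(P_U)$.

Both composites of $e$ with the restriction are joined to the identity by straight-line homotopies. These do not change the germ of $f(\mu)$ at $A(\mu)$, so they preserve regularity. ∎

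### 3.4 The shrinking

*Proof of Proposition 2.6.*

Write $U=U_0\sqcup\dots\sqcup U_k$ as in (U1). For $i\geq1$, identify $U_i$ with $\operatorname{int}(D^j)\times D^m$, and let $c_i$ be its centre. Extend the isotopy $r_s$ to $U$ by letting it be multiplication by $e^{-s}$ on each of these $U_i$.

For $\mu\in P_U$, let $S(\mu)$ be the set of $i\geq1$ such that $A(\mu)$ meets $U_i$. For $S\subseteq\{1,\dots,k\}$, put $U_S=U_0\cup\bigcup_{i\in S}U_i$. Consider the intermediate space
$$\mathrm{Emb}(U)\ \subseteq\ \Gamma'=\{f\in\Gamma(U): f(\mu)\text{ embeds }U_{S(\mu)}\text{ for all }\mu\}\ \subseteq\ \Gamma(U).$$
Let $z\mapsto f_z$ be a map of pairs $(D^q,\partial D^q)\to(\Gamma(U),\mathrm{Emb}(U))$, with $q\geq0$. It is enough to deform it into $\mathrm{Emb}(U)$ through maps of pairs. We do this in two steps.

*First step: deformation into $\Gamma'$.* Deform $f(\mu)$ to $f(\mu^1)$ along $f(\mu^\theta)$, and continue with
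$$(h_sf)(\mu)=f\big((r_s)_*\mu^1\big)\circ r_s,\qquad s\geq0 .$$
The active set of $(r_s)_*\mu^1$ is $r_s(A(\mu))$, and $r_s$ is an embedding which preserves each $U_i$. So these deformations preserve $\Gamma(U)$ and $\mathrm{Emb}(U)$.

We claim that for large $s$, all the $h_sf_z$ belong to $\Gamma'$. Otherwise there are sequences $s_\nu\to\infty$, $z_\nu$ and $\mu_\nu$ such that $(h_{s_\nu}f_{z_\nu})(\mu_\nu)$ does not embed $U_{S(\mu_\nu)}$. Put $\kappa_\nu=(r_{s_\nu})_*\mu_\nu^1$. By compactness of $D^q$ and $P$, we may assume that $z_\nu\to z$, that $\kappa_\nu\to\kappa$, and that $S(\mu_\nu)=S$ is constant.

The points of $\kappa_\nu$ approach $E\cup\{c_1,\dots,c_k\}$, so $\kappa$ is supported on the $c_i$. In particular $\kappa\in P_U$. For $i\in S$, the configuration $\kappa_\nu$ has a term of weight $1$ whose position tends to $c_i$. Hence $c_i\in A(\kappa)$, and $f_z(\kappa)$ is regular at $\{c_i:i\in S\}$.

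By Lemma 3.1, for large $\nu$ the maps $f_{z_\nu}(\kappa_\nu)$ embed a fixed neighbourhood of $E\cup\{c_i:i\in S\}$. This neighbourhood contains $r_{s_\nu}(U_S)$ for large $\nu$. So $f_{z_\nu}(\kappa_\nu)\circ r_{s_\nu}$ embeds $U_S$, a contradiction.

*Second step: deformation of $\Gamma'$ into $\mathrm{Emb}(U)$.* We construct a homotopy $H_u:P_U\to P_U$ from the identity to the constant map with value $\mu_U=\sum_{i=1}^k[c_i,1]$, such that
$$S(H_u\mu)\supseteq S(\mu)\quad\text{for all }u\text{ and }\mu .$$
It consists of five successive moves.

1. Pass from $\mu$ to $\mu^1$ along $\mu^\theta$. All the terms now lie in $U$.
2. Decrease linearly to $0$ the weights of the terms in $U_0$.
3. For $i\geq1$, move the terms in $U_i$ to $c_i$ along straight segments.
4. At each $c_i$, keep one term of largest weight, and decrease the other weights linearly to $0$.
5. At each $c_i$, increase the remaining weight, which may be $0$, linearly to $1$.

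Moves 2 and 3 are continuous because of the condition on supports in Lemma 3.2. For moves 4 and 5, list the weights at each $c_i$ in decreasing order, completed by zeros. These lists embed the compact space of configurations supported on the $c_i$ into a cube, and both moves are continuous in these coordinates. Move 5 stays in $P_n$ because $k\leq n$. Every move keeps the active set in $U$, and none removes an element from $S(\mu)$.

If $f\in\Gamma'$, then $f(H_u\mu)$ embeds $U_{S(H_u\mu)}\supseteq U_{S(\mu)}$, so $f\circ H_u\in\Gamma'$. This homotopy fixes the constant maps. It ends at the constant map with value $f(\mu_U)$, which is an embedding of $U$. ∎

### 3.5 The formal identities

*Proof of Proposition 2.8.*

Put $\hat f(\mu)=f(\mu)_*\mu$. Then $\widehat{g\cdot f}=\hat g\circ\hat f$, and both bracketings of $h\cdot g\cdot f$ take the value
$$h(\hat g\hat f\mu)\circ g(\hat f\mu)\circ f(\mu)$$
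at $\mu$. The constant map with value $\mathrm{id}$ is a unit.

Proof of 1). For $a,a'\in\mathcal A^\flat$ we have
$$K.(a'a)=(K.a')(K.a),\qquad K^*\big((K.a)_*\mu\big)=a_*K^*\mu .$$
Apply these with $a=f(K^*\mu)$ and $a'=f'(a_*K^*\mu)$.

Proof of 2). We have $K'.(K.a)=(K'K).a$ and $K^*K'^*=(K'K)^*$.

Proof of 3). Since $g$ is injective, $g(x)$ lies in $gK(X^\circ)$ exactly when $x$ lies in $K(X^\circ)$. Therefore
$$(gK)^*g_*\mu=K^*\mu,\qquad ((gK).a)\circ g=g\circ(K.a).$$
Take $a=f(K^*\mu)$.

Proof of 4). The map $K.a$ sends $K(X^\circ)$ into itself and fixes all other points. So it commutes with every $K'.a'$, and $K'^*\big((K.a)_*\mu\big)=K'^*\mu$. The same holds with $K$ and $K'$ exchanged. ∎

### 3.6 The continuity of splicing

Condition $(*)$ implies that, for $l<i$, the set $L_l(X)\cap L_i(X^\circ)$ is open in $L_l(X)$. This is clear at an interior point of $L_i(X)$. At a point of the side of $L_i$, choose a neighbourhood which misses both $L_l(X)\setminus L_i(X)$ and the ends of $L_i$.

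We need a version of this in which the diagram varies.

**Lemma 3.3.** *Let $L^\nu\to L$ be a convergent sequence of splicing diagrams with the same order, and let $l<i$. Suppose that $y_\nu\in L_l^\nu(X)$ and $y_\nu\to y\in L_i(X^\circ)$. Then $y_\nu\in L_i^\nu(X^\circ)$ for large $\nu$.*

*Proof.* Suppose not. After extraction, $y_\nu\notin L_i^\nu(X^\circ)$ for all $\nu$, and $y_\nu=L_l^\nu(x_\nu)$ with $x_\nu\to x$. Then $L_l(x)=y$.

Let $\Delta$ be the intersection of $X$ with a closed ball around $x$, small enough that $L_l(\Delta)\subseteq L_i(X^\circ)$. It is compact and convex, with nonempty interior. For large $\nu$, the set $L_l^\nu(\Delta)$ misses the ends of $L_i^\nu$. Hence
$$Q_\nu=\{w\in\Delta: L_l^\nu(w)\in L_i^\nu(X^\circ)\}$$
is closed in $\Delta$. It is also open in $\Delta$, by condition $(*)$ for $L^\nu$.

Choose an interior point $w$ of $\Delta$. Since $L_l$ is a local diffeomorphism, $L_l(w)$ is an interior point of $L_i(X)$ in $\mathbb R^{j+m}$. By the inverse function theorem, a fixed neighbourhood of this point lies in $L_i^\nu(X^\circ)$ for large $\nu$. So $w\in Q_\nu$, and $Q_\nu=\Delta$ by connectedness. But $x_\nu\in\Delta$ for large $\nu$, a contradiction. ∎

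*Proof of Proposition 2.10.*

Two equivalent orders are related by successive exchanges of adjacent pucks whose sets $L_i(X^\circ)$ are disjoint. By Proposition 2.8 4), they give the same element of $\mathcal F$. We may therefore fix the order.

Let $\Pi$ be the metrizable space of parameters $p=(L,f_1,\dots,f_k,\mu)$. Define $a_0=L_0$ and
$$\mu_i=L_i^*\big((a_{i-1})_*\mu\big),\qquad b_i=f_i(\mu_i),\qquad a_i=(L_i.b_i)\circ a_{i-1}.$$
Then $a_k=L(f_1,\dots,f_k)(\mu)$. We prove by induction on $i$ that:

(a) $a_i$ belongs to $\mathcal A$ and depends continuously on $p$;

(b) $a_i(X)\subseteq L_0(X)\cup\dots\cup L_i(X)$;

(c) $a_i$ is regular at $A(\mu)$.

For $i=k$ this gives the proposition. The three statements hold for $i=0$. Assume them for $i-1$. Then (b) is immediate. Moreover, by Lemma 3.3 and (b) for $i-1$, the set
$$\Omega=\{(p,x)\in\Pi\times C:\ a_{i-1}(x)\in L_i(X^\circ)\}$$
is open. On $\Omega$, put $z=L_i^{-1}(a_{i-1}(x))$. By compactness of $X$, this function has two properties:

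• it is continuous on $\Omega$;

• along a sequence in $\Omega$ converging to a point $(p,x)\notin\Omega$, it approaches the ends of $X$.

Indeed, in both cases any limit $z'$ of its values satisfies $L_i(z')=a_{i-1}(x)$.

*Continuity of $\mu_i$.* A term $[x,t]$ of $\mu$ contributes $[z,t]$ to $\mu_i$ if $(p,x)\in\Omega$, and the base point otherwise. The ends of $X$ are collapsed to the base point of $Y$, so the two properties above show that this contribution is continuous in $(p,x,t)$. Every convergent sequence in $P$ has a subsequence which lifts to a convergent sequence in $(X\times[0,1])^n$. It follows that $\mu_i$ is continuous in $p$, and therefore so is $b_i\in\mathcal A$.

*Proof of (a).* Write $a_i=a_{i-1}+\delta$, where
$$\delta(p,x)=(L_i\circ b_i-L_i)(z)\ \text{ on }\Omega,\qquad \delta=0\ \text{ elsewhere}.$$
On $\Omega$, the function $\delta$ is smooth in $x$. By the chain rule, each of its derivatives in $x$ is a sum of products of two factors. The first is a derivative of $L_i\circ b_i-L_i$ at $z$. The second is a polynomial in the derivatives of $a_{i-1}$ at $x$, the derivatives of $L_i$ at $z$, and the entries of the inverse of $dL_i$ at $z$. These expressions are continuous on $\Omega$.

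Consider a sequence in $\Omega$ converging to a point outside $\Omega$. The second factors stay bounded. The first factors tend to $0$, because $z$ approaches the ends of $X$, where $L_i\circ b_i-L_i$ vanishes to infinite order. So $\delta$ and all its derivatives in $x$, extended by zero, are continuous on $\Pi\times C$.

For fixed $p$, the mean value theorem along segments of $C$ shows that these extensions are the derivatives of $\delta(p,\cdot)$ everywhere. Thus $a_i$ is smooth, and it depends continuously on $p$ in the $C^\infty$ topology. It lies in $\mathcal A^\flat$ by construction, hence in $\mathcal A$.

*Proof of (c).* The map $a_{i-1}$ sends $A(\mu)$ injectively onto a set $A'$, and
$$A(\mu_i)=L_i^{-1}\big(A'\cap L_i(X^\circ)\big).$$
Since $b_i$ is regular at $A(\mu_i)$, the map $L_i.b_i$ sends $A'\cap L_i(X^\circ)$ injectively into $L_i(X^\circ)$. It fixes the rest of $A'$. So $a_i$ is injective on $A(\mu)$.

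Let $x\in A(\mu)$. If $(p,x)\in\Omega$, then $a_i=L_ib_iL_i^{-1}a_{i-1}$ near $x$, and each factor has invertible differential at the relevant point. Otherwise $d\delta$ vanishes at $x$, so $a_i$ and $a_{i-1}$ have the same differential there. In both cases the differential of $a_i$ at $x$ is invertible. ∎

### 3.7 The operad axioms

*Proof of Proposition 2.11.*

The unit of $\mathcal{SC}$ has $L_0=\mathrm{id}$ and $L_1=\mathrm{id}$, so it acts trivially. Equivariance under the symmetric groups holds because Definition 2.9 depends only on the ordered list of pairs $(L_i,f_i)$, and not on their labels.

For associativity, take $J$ and $L_1,\dots,L_k$ as in Section 1, where $L_a$ has $q_a$ pucks. Let $F_a=(f_{a,1},\dots,f_{a,q_a})$ be a list of elements of $\mathcal T_n$. By Proposition 2.8 1) and 2),
$$J_a.\big(L_a(F_a)\big)=R_a\cdot g_a,$$
where $g_a=J_a.L_{a,0}$ and
$$R_a=\big((J_aL_{a,q_a}).f_{a,q_a}\big)\cdot\ \dots\ \cdot\big((J_aL_{a,1}).f_{a,1}\big).$$
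Hence
$$J\big(L_1(F_1),\dots,L_k(F_k)\big)=R_k\cdot g_k\cdot R_{k-1}\cdot g_{k-1}\cdot\ \dots\ \cdot R_1\cdot g_1\cdot J_0 .$$

Each $g_a$ is an injective element of $\mathcal A^\flat$: it injects $J_a(X^\circ)$ into itself and fixes all other points. So Proposition 2.8 3) lets us move all the $g_a$ to the right of this product. In doing so, the puck $J_aL_{a,b}$ is replaced by $g_k\cdots g_{a+1}J_aL_{a,b}$, and the last factor becomes $g_k\cdots g_1J_0$.

These are the pucks and the knot of the composite of $J$ with $L_1,\dots,L_k$, in the correct order. The product is therefore the action of that composite on the $f_{a,b}$. ∎
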